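\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Summation of the Post-Newtonian Series]{Summation of the Post-Newtonian Series for Circular Orbits in the Kerr Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\vph}{v_{\mathrm{ph}}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\uup}{u_{\mathrm{up}}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wup}{w_{\mathrm{up}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We prove that the post-Newtonian series for the gravitational radiation of a test mass on a circular equatorial orbit in a non-extreme Kerr geometry can be summed to the exact answer, for every orbit outside the light ring. An explicit linear combination of the coefficients up to order~$N$ gives the energy flux at infinity, the flux through the horizon and the waveform with an error at most $\exp(-N^{1-o(1)})$. The proof rests on estimates for the radial and angular Teukolsky equations at complex frequencies which are uniform in both angular quantum numbers.
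\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Gravitational waves outside a rotating black hole are governed by the Teukolsky equation~\cite{teukolsky}. A principal use of this equation is to compute the radiation of a small body in orbit. We consider a Kerr black hole of mass one and angular momentum~$a \in (-1,1)$, and a test mass on the circular equatorial geodesic with radius and angular velocity
\[ r_0 = \frac{1}{v^2}\:, \qquad \Omega = \frac{v^3}{1+a v^3} \]
(negative~$a$ describes retrograde motion). This geodesic is timelike for~$0<v<\vph$, where~$\vph$, the first positive zero of~$1-3v^2+2av^3$, corresponds to the {\em light ring}. Let~$F(v)$ be the energy flux at infinity, the energy flux through the horizon, or the waveform in a given direction off the axis. Each of these is an infinite sum over the modes~$(\ell,m)$ of the separated equation; see~\eqref{sums}. Expanding the modes for small~$v$ gives the {\em post-Newtonian series}
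\beq \label{PN}
\sum_{n \geq n_0} v^n\, P_n(\log v) \qquad \text{with polynomials~$P_n$}\:.
\eeq
Its terms can be computed with the method of Mano, Suzuki and Takasugi~\cite{MST, ST}, and many of them are known~\cite{fujita22, fujita11, shah}.

Does this series contain the exact answer? It might diverge. Even if it converges for small~$v$, it might miss a term like~$e^{-1/v}$, and the orbits of interest do not have small~$v$. These questions have long been studied in models and numerically~\cite{SLPW, YB, ZYB} (see~\cite{RSPM} for a recent discussion), and several resummations are in practical use~\cite{DIS, DIN} (see also the criticism in~\cite{MKT}). The closest work known to us is~\cite{priming}. There, modes of the waveform are computed to the 500th post-Newtonian order, and expansions of suitably chosen combinations are found to converge far into the strong field. We are not aware of any proof that a resummation of the full series~\eqref{PN} converges to~$F$.

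We give such a proof for the following summation method. Let~$T_N(v)$ be the sum of the terms in~\eqref{PN} with~$n \leq N$. For large~$N$ we set
\[ \beta_N = \frac{1}{\log \log N}\:, \quad \varepsilon_N = e^{-2 (\log \log N)^2}, \quad
\varphi_N(\zeta) = 6 \log N \,\Big( (1+\varepsilon_N-\zeta)^{\beta_N} - \varepsilon_N^{\beta_N} \Big) \]
and
\beq \label{FN}
F_N(v) = \sum_{j=0}^N \frac{1}{j!}\: \frac{d^j}{d\zeta^j}\, T_N \big( v\, e^{-\varphi_N(\zeta)} \big) \Big|_{\zeta=0} \:.
\eeq
Thus~$F_N$ is a finite linear combination of post-Newtonian coefficients. The weights depend neither on~$a$ nor on the choice of the quantity~$F$.

\begin{Thm} \label{thmmain}
Let~$|a|<1$, and let~$F$ be any of the three mode sums in~\eqref{sums}. Then:
\begin{itemize}
\item[(i)] The mode sum converges on~$(0,\vph)$ to a real analytic function.
\item[(ii)] The function~$F$ has an asymptotic expansion~\eqref{PN}, and there are~$C, v_0>0$ such that
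\[ |F(v) - T_N(v)| \leq (C N v)^N \qquad \text{for all~$0<v<v_0$ and~$N \geq 1$}\:. \]
\item[(iii)] For every compact interval~$I \subset (0, \vph)$ and all sufficiently large~$N$,
\[ \sup_{v \in I} |F(v) - F_N(v)| \leq \exp \Big( -\frac{1}{2}\, N\, e^{-2 (\log \log N)^2} \Big) . \]
\end{itemize}
\end{Thm}

So the weak-field coefficients determine the radiation of every circular equatorial orbit, including the unstable ones and those in the ergoregion. No non-perturbative information has to be added. The theorem does not say whether~\eqref{PN} converges in the ordinary sense, and we have not tried to make~\eqref{FN} efficient at moderate~$N$. Eccentric orbits, inclined orbits and the case~$|a|=1$ are not treated.

Our strategy is to continue~$F$ to complex~$v$, both near the interval~$(0,\vph)$ and to a region~$|\arg v| < \delta_0/|v|$ on the Riemann surface of the logarithm. The main difficulty is that the frequencies~$\omega = m \Omega$ then have unbounded imaginary parts of either sign. Hence we must avoid the quasinormal frequencies and the branch points of the spheroidal eigenvalues for all~$\ell$ and~$m$ simultaneously. Finster and Smoller developed invariant disk estimates for the Riccati equation with a complex potential~\cite{invariant, refined}. They applied them to the angular Teukolsky equation with fixed~$m$ and bounded~$\im \omega$~\cite{refined, tspectral}, with a view to the stability of the Kerr black hole (for the present state of that problem see~\cite{hintz, szeftel}). We take over the idea of invariant disks, in a simple form, and use it along paths in the complex plane. Progressive paths and the Liouville transformation are classical~\cite{olver}. The idea that a series in powers and logarithms determines a function which is holomorphic on a large logarithmic domain comes from Ilyashenko's work on limit cycles~\cite{ilyashenko}. Formula~\eqref{FN} is an order-dependent mapping in the sense of Seznec and Zinn-Justin~\cite{SZJ}; convergence proofs for other problems are given in~\cite{GKS}.

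We first recall the mode sums and write the radial equation in Sturm-Liouville form (Section~\ref{secsl}). Two general tools come next: invariant disk estimates (Section~\ref{secdisk}) and a summation theorem (Section~\ref{secsum}). Sections~\ref{secang} and~\ref{secrad} contain the estimates for the angular and the radial equation. In Section~\ref{secorbit} these are transported to the complexified orbit, and Section~\ref{secproof} completes the proof of Theorem~\ref{thmmain}.

\section{The Mode Sums and a Sturm-Liouville Equation} \label{secsl}
We use the conventions of~\cite[Section~2.1]{ST}. Throughout,
\[ \ell \geq 2\:, \qquad 1 \leq m \leq \ell\:, \qquad L = \ell+\tfrac{1}{2}\:, \qquad \omega = m \Omega\:, \qquad c = a \omega\:. \]
The positive constants~$C$ and~$\delta$ may change from line to line. They are independent of~$\ell$ and~$m$. We set~$\Delta = r^2-2r+a^2 = (r-r_+)(r-r_-)$, where~$0 \leq r_- < r_+$. For~$0<v<\vph$ one has~$r_0>r_+$, $0<\Omega<1$, $|a|\,\Omega<\frac{1}{2}$ and
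\beq \label{timelike}
(1-a\Omega)^2 \,\Delta(r_0) - \big( (r_0^2+a^2)\,\Omega - a \big)^2 = r_0^2\: \frac{1-3v^2+2av^3}{(1+av^3)^2} > 0\:.
\eeq

With~$x=\cos \vartheta$ and~$X=1-x^2$, the angular Teukolsky equation of spin~$-2$ with aspherical parameter~$c$ reads
\beq \label{angular}
-(X S')' + \Big( \frac{(m-2x)^2}{X} + c^2 X - 4cx - 2mc + 2 \Big) S = \lambda S\:.
\eeq
Its eigenfunctions are the solutions of the form
\beq \label{Sform}
S = (1-x)^{\frac{|m-2|}{2}}\, (1+x)^{\frac{m+2}{2}}\, f(x) \qquad \text{with~$f$ entire}\:.
\eeq
For real~$c$ the eigenvalues are real and simple. We let~$\lambda$ be the one which equals $\ell(\ell+1)-2$ at~$c=0$, and choose~$S$ real with~$\int_{-1}^1 S^2\, dx=1$.

Writing the radial Teukolsky function as~$R = \sqrt{r \Delta}\: u$ and setting~$\xi = \log r$, the radial equation becomes
\beq \label{SL}
u_{\xi \xi} = V u\:,
\eeq
where, with~$K=(r^2+a^2)\,\omega - am$,
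\beq \label{Vdef}
V = r^2 \left( \frac{\lambda - 1 + 8 i \omega r}{\Delta} - \frac{K^2 + 4i(r-1)K - 3(r-1)^2}{\Delta^2} \right) + \frac{1}{4}\:.
\eeq
We also use the variable~$z = \omega r/L$, whose logarithm differs from~$\xi$ by a constant. The solutions which are ingoing at the horizon and outgoing at infinity are normalized by
\begin{align}
\uin &= (r-r_+)^\rho\, f_{\mathrm{in}}(r)\:, \qquad \rho = \frac{3}{2} - \frac{i K(r_+)}{r_+-r_-}\:, \label{uin} \\
\uup &= z^{\frac{3}{2}+2i\omega}\, e^{iLz}\, f_{\mathrm{up}}(z)\:. \label{uup}
\end{align}
Here~$f_{\mathrm{in}}$ is holomorphic for~$|r-r_+|<r_+-r_-$ with~$f_{\mathrm{in}}(r_+)=1$, whereas~$f_{\mathrm{up}} \to 1$ and~$f_{\mathrm{up}}' \to 0$ as~$z \to \infty$ in the closed first quadrant. By the standard theory of singular points~\cite[Chapters~5 and~7]{olver}, these solutions exist for complex~$\omega$ and~$\lambda$. At fixed~$z$, the solution~$\uup$ is holomorphic in the parameters, also at~$\omega=0$. At fixed~$r$, the same is true of~$\uin$ provided that
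\beq \label{nonres}
2 \rho \notin \{0,-1,-2,\ldots\}\:.
\eeq
Condition~\eqref{nonres} is assumed in all estimates of~$\uin$. We continue~$\uin$ from real~$\xi$, and~$\uup$ from real~$\log z$, to the half plane~$\re \xi > \log r_+$. Their Wronskian is denoted by~$W = \uin\, \partial_\xi \uup - \uup\, \partial_\xi \uin$.

We quote three facts from the literature, all for real~$v \in (0,\vph)$.
\begin{itemize}
\item[{\bf (A)}] {\em Mode stability.} For~$|a|<1$ and real~$\omega \neq 0$ one has~$W \neq 0$. This extension of Whiting's theorem~\cite{whiting} to the real axis is proved in~\cite{AMPW}, following~\cite{SR}; see also~\cite[Theorem~1.1]{TdC}.
\item[{\bf (B)}] {\em The amplitudes.} The point source acts on a solution of~\eqref{SL} by
\[ \mathcal{T}[u] = \sum_{i,j \in \{0,1\}} A_{ij}\; \partial_\xi^i u(r_0)\: S^{(j)}(0)\:. \]
The~$A_{ij}$ are fixed polynomials in~$m$ and~$\lambda$, whose coefficients are analytic in~$v \in (0,\vph)$ and meromorphic at~$v=0$. This is the formula for the source in~\cite[Section~2.1]{ST}, with the second derivatives eliminated by~\eqref{angular} and~\eqref{SL}. In our normalization, the amplitudes at infinity and at the horizon satisfy
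\[ Z^\infty = \Big( \frac{\omega}{L} \Big)^{\frac{3}{2}} \Big( \frac{2\omega}{L} \Big)^{2i\omega}\: \frac{\mathcal{T}[\uin]}{W}\:, \qquad
|Z^H|^2 = \frac{r_+}{(r_+-r_-)^3}\: \Big| \frac{\mathcal{T}[\uup]}{W} \Big|^2 . \]
\item[{\bf (C)}] {\em The horizon factor.} The flux through the horizon contains a factor~$\alpha_{\ell m}$, which is a fixed polynomial in~$m$ and~$\omega$ divided by~$\mathcal{C} = D + 144\, \omega^2$, where
\[ D = \lambda^2 (\lambda+2)^2 + 8c\,(m-c)\, \lambda\, (5 \lambda+6) + 96\, c^2 \lambda + 144\, c^2 (m-c)^2 \]
is the angular Teukolsky-Starobinsky constant~\cite{TP}. One has~$D \geq 0$ (see~\cite{TdC, CTdC}), and thus~$\mathcal{C}>0$.
\end{itemize}
The quantities in Theorem~\ref{thmmain} are
\beq \label{sums}
\dot{E}_\infty = \sum_{\ell, m} \frac{|Z^\infty|^2}{2 \pi \omega^2}\:, \qquad
\dot{E}_H = \sum_{\ell, m} \frac{\alpha_{\ell m}\, |Z^H|^2}{2 \pi \omega^2}\:, \qquad
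\mathfrak{h} = \sum_{\ell, m} \frac{Z^\infty}{\omega^2}\: S(x_0)\, e^{im\psi} ,
\eeq
with fixed~$x_0 \in (-1,1)$ and real~$\psi$. Up to a constant factor, $\mathfrak{h}$ is the positive frequency part of the strain at null infinity, observed at~$\cos \vartheta = x_0$ and retarded phase~$\psi$. The negative frequency part follows by reflection at the equator and complex conjugation.

\section{General Invariant Disk Estimates in the Complex Domain} \label{secdisk}
In this section, $V$ is any holomorphic potential and~$L \geq 1$ is a parameter. We measure a solution of~\eqref{SL} at a point by
\[ \|u\| = |u| + |u_\xi|/L\:. \]

\subsection{An Invariant Disk}
Where~$V \neq 0$, we choose a root~$p=\sqrt{V}$ and set
\[ u_\pm = u \pm \frac{u_\xi}{p}\:, \qquad w = \frac{u_-}{u_+}\:, \qquad g = \frac{V_\xi}{4V}\:. \]
Unless~$p$ is being continued along a path, we take~$\re p>0$. Equation~\eqref{SL} gives
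\beq \label{system}
\partial_\xi u_\pm = \pm p\, u_\pm \mp g\, (u_+-u_-)\:,
\eeq
so that~$w$ satisfies the Riccati equation
\beq \label{riccati}
w_\xi = -2pw + g\,(1-w^2)\:.
\eeq
The Wronskian of two solutions~$u$, $\tilde{u}$ equals~$\frac{p}{2} (u_- \tilde{u}_+ - u_+ \tilde{u}_-)$. Hence, at a point where $|p|/L$ is bounded from above and below,
\beq \label{trans}
|w| \leq \tfrac{1}{2} \quad \text{and} \quad |\tilde{w}| \geq 2 \qquad \Longrightarrow \qquad
|u \tilde{u}_\xi - u_\xi \tilde{u}| \geq \delta\, \|u\|\, \|\tilde{u}\|\:.
\eeq

\begin{Lemma}[{\bf Invariant disk}] \label{lemmadisk}
Let~$\xi(\sigma)$ be a piecewise~$C^1$ path on which~$V \neq 0$ and
\[ \gamma := \re (p \,\dot{\xi}) \geq 6\, |g \,\dot{\xi}|\:. \]
Let~$u$ be a non-trivial solution with~$|w| \leq \varrho$ at the initial point, where~$\frac{1}{2} \leq \varrho \leq 2$. Then at the end point
\[ |w| \leq \max \Big( \tfrac{1}{2},\: \varrho\, e^{-\int \gamma} \Big) , \]
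and~$|u_+|$ has grown at least by the factor~$e^{\frac{1}{2} \int \gamma}$. If instead~$-\re (p \,\dot{\xi}) \geq 6\, |g \,\dot{\xi}|$, the same holds with~$\gamma$, $w$, $u_+$ replaced by~$-\gamma$, $1/w$, $u_-$.
\end{Lemma}
\begin{proof} In the annulus~$\frac{1}{3} \leq |w| \leq 3$, equation~\eqref{riccati} implies
\[ \frac{d}{d\sigma} \log |w| \leq -2 \gamma + \frac{10}{3}\, |g\, \dot{\xi}| \leq -\gamma\:. \]
This gives the bound on~$w$. In particular~$|w| \leq 2$ on the whole path, and~\eqref{system} yields
\[ \frac{d}{d\sigma} \log |u_+| \geq \gamma - |g\, \dot{\xi}|\, |1-w| \geq \frac{\gamma}{2}\:. \]
The last statement follows by changing the sign of~$p$.
\end{proof}

\subsection{Semiclassical Sequences}
We now consider a sequence of equations for which $L \to \infty$ and~$V/L^2 \to Q \not\equiv 0$ locally uniformly. The index of the sequence is suppressed. A compact path is called {\em progressive} if~$\re (\sqrt{Q}\, \dot{\xi})$ is bounded away from zero and has a fixed sign, for a continuous branch of the root. Since~$g$ is bounded on such a path, Lemma~\ref{lemmadisk} applies for large~$L$, and
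\[ \int \gamma = L \int \re (\sqrt{Q}\, d\xi) + o(L)\:. \]
This remains true if the end points are moved by~$o(1)$. For arbitrary paths we have the following Gr\"onwall estimate.

\begin{Lemma} \label{lemmagronwall}
Along a fixed compact path, regular and piecewise~$C^1$, the function $\log \|u\|$ changes by at most~$L \int |\re (\sqrt{Q}\, d\xi)| + o(L)$. The error is uniform in the non-trivial solution~$u$ and over all subpaths.
\end{Lemma}
\begin{proof} We remove finitely many arcs of total length~$\eta$ which cover the zeros of~$Q$. On these arcs, $\log \|u\|$ changes by at most~$CL\eta$, with~$C$ independent of~$\eta$. On the remaining arcs~$g$ is bounded and~$E=|u_+|^2+|u_-|^2$ is comparable to~$\|u\|^2$. By~\eqref{system}, $|\dot{E}| \leq (2\, |\re (p\, \dot{\xi})| + 4\, |g\, \dot{\xi}|)\, E$. We integrate and let first~$L \to \infty$ and then~$\eta \to 0$.
\end{proof}

\section{A General Summation Theorem} \label{secsum}
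From now on we also regard functions of~$v$ as functions of~$t = -\log v$. For positive numbers~$t_0$ and~$\delta_0$ we set
\[ \D = \big\{ t \;:\; \re t > t_0\:,\;\; |\im t| < \delta_0\, e^{\re t} \big\}\:. \]

\begin{Thm} \label{thmsum}
Let~$F$ be real analytic on~$(0,\vph)$. Assume that~$F$ extends holomorphically to~$\D$ with~$|F| \leq C\, |v|^{-k}$ for an integer~$k \geq 0$, and that~$F$ has an asymptotic expansion~\eqref{PN} as~$v \searrow 0$ along the real axis. Then statements~{\rm (ii)} and~{\rm (iii)} of Theorem~\ref{thmmain} hold.
\end{Thm}
\begin{proof} We begin with the remainder of the series, assuming first that~$k=0$. Let~$t_1=t_0+1$ and
\[ G(s) = \int_{t_1}^\infty F(t)\, e^{st}\, dt \qquad \text{for~$\re s<0$}\:. \]
Subtracting partial sums of~\eqref{PN}, one sees that~$G$ extends meromorphically to the plane, with poles at most at~$s=0,1,2,\ldots$. The residue of~$G(s)\, e^{-st}$ at~$s=n$ is~$-e^{-nt} P_n(-t)$.

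For~$\kappa>0$ let~$t_\kappa = \max(t_1, \log (\kappa/\delta_0))$. The ray~$t_\kappa + \sigma\,(1+i\kappa)$, $\sigma \geq 0$, lies in~$\D$. Integrating along~$[t_1,t_\kappa]$ and then along this ray continues~$G$ to the half plane~$\re s < \kappa \im s$. Choosing~$\kappa = (\re s+1)/\im s$, and arguing in the same way for~$\im s<0$, we obtain
\beq \label{Gbound}
|G(s)| \leq \bigg( C\, \Big( 1 + \frac{\re s+1}{|\im s|} \Big) \bigg)^{\re s+1} \qquad \text{if~$\re s \geq 0$, $\im s \neq 0$}\:.
\eeq
The function~$\log |G|$ is subharmonic on the disk~$|s-N-\frac{1}{2}| \leq \frac{1}{3}$, and~$\log |\im s|$ is integrable on its boundary. The Poisson formula therefore removes the singularity of~\eqref{Gbound} on the concentric disk of radius~$\frac{1}{6}$. It follows that for~$N \geq 1$,
\beq \label{Gline}
|G(s)| \leq (CN)^{N+2} \qquad \text{if~$\re s = N+\tfrac{1}{2}$}\:.
\eeq

Next we take~$\kappa=2$ and write~$t_*$ for the corresponding~$t_\kappa$. Integrating by parts on~$[t_1,t_*]$, we find that~$|G(s)| \leq C\, e^{t_* \re s}/|s|$ in the sectors~$\frac{\pi}{4} \leq |\arg (s+1)| \leq \frac{\pi}{2}$. Laplace inversion and Jordan's lemma give, for~$t>t_*$,
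\[ F(t) = \frac{1}{2\pi i} \int G(s)\, e^{-st}\, ds\:, \]
where the contour is the wedge~$|\im s| = \re s+1$, oriented upwards. On and inside this wedge,
\[ |e^{-st}| \leq e^{-\frac{1}{2} (\re s - 1) \re t} \qquad \text{if~$|\im t| \leq \tfrac{1}{2} \re t$}\:. \]
Thus the formula extends to these~$t$ when~$\re t$ is large. We now cut off the tip of the wedge along the line~$\re s = N+\frac{1}{2}$. The residues add up to~$T_N$. By~\eqref{Gline}, the remaining integral is bounded by~$(CN)^{N+3}\, e^{-\frac{1}{2} (N-\frac{1}{2}) \re t}$, and for real~$t$ by~$(CN)^{N+3}\, e^{-(N+\frac{1}{2}) t}$. For general~$k$ we apply these bounds to~$v^k F$, with~$N+k$ in place of~$N$. This proves~(ii), and also
\beq \label{remainder}
|F(t) - T_N(t)| \leq \big( CN e^{-\frac{1}{3} \re t} \big)^N \quad \text{if~$N \geq 3k+2$, $\re t \geq C$, $|\im t| \leq \tfrac{1}{2} \re t$}\:.
\eeq

We come to~(iii). Since~$F$ is real analytic and holomorphic in~$\D$, it is holomorphic and bounded by~$C e^{k \re t}$ in a thin sector around the real $t$-axis whose vertex lies strictly to the left of~$-\log I$. For~$v \in I$ we set
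\[ H(\zeta) = F \big( t+\varphi_N(\zeta) \big)\:, \qquad \tilde{H}(\zeta) = T_N \big( t+\varphi_N(\zeta) \big) \]
and denote the Taylor coefficients at the origin by~$H_j$ and~$\tilde{H}_j$. The function~$\varphi_N$ maps the disk~$|\zeta|<1+\varepsilon_N$ into the sector with vertex~$-6/\log N$ and half-angle~$\pi \beta_N/2$, and~$|\varphi_N| \leq 12 \log N$ there. So for large~$N$, the function~$H$ is holomorphic and bounded by~$N^C$ on this disk. As~$H(1)=F(t)$, Cauchy's estimate gives
\[ \Big| F(t) - \sum_{j=0}^N H_j \Big| \leq \frac{N^C}{\varepsilon_N}\: (1+\varepsilon_N)^{-N} . \]
On the disk~$|\zeta| \leq \frac{1}{2}$ we have~$\varphi_N = (6+o(1)) \log N$. There~\eqref{remainder} shows that~$|H-\tilde{H}| \leq N^{-N/2}$, and thus
\[ \sum_{j=0}^N |H_j - \tilde{H}_j| \leq 2^{N+1}\, N^{-N/2} \:. \]
Since~$F_N = \sum_{j \leq N} \tilde{H}_j$ and~$\varepsilon_N N = N^{1-o(1)}$, the last two inequalities imply~(iii).
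\end{proof}

\section{Uniform Estimates for the Angular Teukolsky Equation} \label{secang}
We write~$c=bm$, so that~$b=a\Omega$ in our application. The aim of this section is to continue all eigenvalues to one and the same complex neighborhood of a given real value of~$b$. Perturbation theory in the operator norm does not suffice, because the perturbation can be of order~$L^2$, whereas the gaps are of order~$L$.

\subsection{A Quantization Condition}
For real~$b$ with~$|b| \leq \frac{1}{2}$, the min-max principle gives
\beq \label{minmax}
-4|c| \leq \lambda - \big( \ell(\ell+1) - 2 - 2mc \big) \leq c^2 + 4|c|\:, \qquad \lambda \geq (m-c)^2 - CL\:.
\eeq
For the last inequality, write the potential in~\eqref{angular} as~$(m-2x-cX)^2/X - 8cx + 2$ and note that~$(m-2x-cX)/\sqrt{X} \geq m-2-c \geq 0$ if~$m \geq 4$.

We introduce the parameters~$\hat{\lambda}=\lambda/L^2$, $\hat{m}=m/L$, $b$ and~$h=1/L$. The function $y=\sqrt{X}\, S$ satisfies
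\beq \label{yeq}
y'' = L^2\, \frac{\n}{X^2}\, y\:, \quad
\n = \big( \hat{m}\, (1-bX) - 2hx \big)^2 - \big( \hat{\lambda} + 8 h b \hat{m} x - 2h^2 \big) X - h^2 .
\eeq
Since~$\max(1-\hat{m}^2, \hat{m}^2/4) \geq \frac{1}{5}$, the inequalities~\eqref{minmax} show that for real~$b$ the parameters of an eigenvalue lie within~$O(1/L)$ of the compact set
\[ \mathcal{K} = \Big\{ \tfrac{1}{5} \leq \hat{\lambda} \leq 3\:, \;\; 0 \leq \hat{m} \leq 1\:, \;\; -\tfrac{1}{2} \leq b \leq \tfrac{1}{2}\:, \;\; \hat{\lambda} \geq \hat{m}^2 (1-b)^2, \;\; h=0 \Big\} . \]
On~$\mathcal{K}$, the polynomial~$\n = \hat{m}^2 (1-bX)^2 - \hat{\lambda} X$ has a zero~$X \in [0,1]$. If~$\hat{m} b \neq 0$, the product of its two zeros is~$b^{-2} \geq 4$. In the variable~$\tau=x^2$ we therefore have
\beq \label{nfactor}
\n = A\, (\tau-\tau_1) \Big( 1+\frac{\tau}{\tau_2} \Big) \qquad \text{with} \qquad A>0\:, \quad 0 \leq \tau_1 \leq 1\:, \quad 3 \leq \tau_2 \leq \infty\:.
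\eeq
Consequently the action
\[ J = \frac{1}{2\pi i} \oint_{|x|=3/2} \frac{\sqrt{\n}}{x^2-1}\: dx\:, \qquad \re \sqrt{\n(3/2)}>0\:, \]
is holomorphic in the parameters near~$\mathcal{K}$, and real for real parameters. On~$\mathcal{K}$,
\beq \label{Jprime}
\frac{\partial J}{\partial \hat{\lambda}} = \frac{1}{4\pi i} \oint \frac{dx}{\sqrt{\n}}
= \frac{1}{2\pi} \int_0^\pi \frac{d\theta}{\sqrt{A\, (1+\tau_1 \cos^2 \theta/\tau_2)}} > 0\:.
\eeq

\begin{Lemma} \label{lemmaquant}
There is a complex neighborhood of~$\mathcal{K}$ such that every eigenvalue of~\eqref{angular} with parameters in this neighborhood and~$|\im (LJ)| \leq 1$ satisfies
\[ \big| \cos (2\pi LJ) + 1 \big| \leq C/L\:. \]
\end{Lemma}
\begin{proof} By compactness it suffices to work near one point of~$\mathcal{K}$. For this point we first construct a closed curve around~$[-1,1]$ on which the form
\[ d\chi = \frac{\sqrt{\n}}{x^2-1}\: dx = \frac{1}{2}\, \sqrt{\frac{\n}{\tau}}\; \frac{d\tau}{\tau-1} \]
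is purely imaginary. For~$\im \tau>0$ we have~$0 \leq \arg (1+\tau/\tau_2) \leq \arg \tau \leq \arg (\tau-\tau_1) < \pi$. Hence~$0 \leq \arg (\n/\tau) < \pi$ by~\eqref{nfactor}. It follows that on every ray~$\tau = 1+\sigma e^{i\theta}$ with~$0 \leq \theta<\pi$, the function~$\re \chi$ has a positive derivative. It tends to~$+\infty$ as~$\sigma \to \infty$. The derivative is also positive for~$\theta=\pi$ and~$-3<\tau<0$. The limit of~$\re \chi$ at~$\tau=1$ is smaller than~$\re \chi|_{\tau=-1}$. Indeed, this limit is~$-\infty$ if~$\tau_1<1$, and it equals~$\re \chi|_{\tau=0}$ if~$\tau_1=1$. Thus each ray with~$\theta<\pi$ contains exactly one point where~$\re \chi = \re \chi|_{\tau=-1}$. By the implicit function theorem, these points form an arc from the interval~$(1,\infty)$ to~$\tau=-1$.

We lift this arc to the first quadrant of the $x$-plane and reflect it at both axes. The resulting closed curve~$\Gamma$ encircles~$[-1,1]$ once. It meets the imaginary axis only at~$\pm i$, and so it does not enclose the zeros~$\pm i \sqrt{\tau_2}$. On~$\Gamma$ the form~$d\chi$ is imaginary and has no zeros. Therefore~$J \neq 0$, and~$\Gamma$ can be parametrized so that
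\beq \label{chilin}
d\chi = 2\pi i J\, d\sigma\:, \qquad 0 \leq \sigma \leq 1\:.
\eeq
For nearby complex parameters we read~\eqref{chilin} as a differential equation for a curve~$x(\sigma)$ with the same initial point. This curve stays near~$\Gamma$. It is again closed, because~$\chi$ is locally injective and has the period~$2\pi i J$.

On this curve, the Liouville transform~$Y = (\n/X^2)^{1/4}\, y$ satisfies~$Y_{\chi \chi} = (L^2+O(1))\, Y$, and~$\re (L\chi)$ varies by at most~$2\pi$. By variation of constants, the monodromy matrix for~$(Y, Y_\chi/L)$ has the trace~$2 \cos (2\pi LJ) + O(1/L)$. Its determinant is one. For an eigenfunction, $y$ is single-valued along the curve by~\eqref{Sform}. The factor~$(\n/X^2)^{1/4}$ changes sign, since~$\n/X^2$ has the winding number~$-2$. So the monodromy matrix has the eigenvalue~$-1$, and its trace is~$-2$.
\end{proof}

\subsection{Continuation of the Eigenvalues and Eigenfunctions}
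The eigenfunctions enter~\eqref{sums} only through the products
\[ \Pi = S^{(i)}(x)\, S^{(j)}(x') \qquad \text{with~$i,j \in \{0,1\}$ and~$x,x' \in \{0,x_0\}$}\:. \]

\begin{Prp} \label{prpang}
Let~$-\frac{1}{2}<b_0<\frac{1}{2}$. There are~$\delta, C>0$ such that for all~$\ell$ and~$m$, the functions~$\lambda$ and~$\Pi$ extend holomorphically to the disk~$|b-b_0|<\delta$, and
\[ |\lambda| + |\partial_b \lambda| \leq C L^2\:, \qquad |\Pi| \leq C L^3\, e^{CL\, |\im b|}\:. \]
\end{Prp}
\begin{proof} For finitely many modes this is analytic perturbation theory of simple eigenvalues. Thus we may assume that~$\ell$ is large. The eigenvalues are the zeros of the Wronskian of the two Frobenius solutions which are regular at~$x=1$ and at~$x=-1$. This Wronskian is entire in~$(\lambda,c)$. By Green's identity, its $\lambda$-derivative at a zero is a non-zero multiple of~$\int_{-1}^1 S^2\, dx$.

At~$b=0$, taking the residue at infinity gives~$LJ = \sqrt{\ell(\ell+1)}$. By Lemma~\ref{lemmaquant} and continuity in~$b$, the eigenvalue with label~$\ell$ satisfies
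\beq \label{label}
LJ = \ell + \tfrac{1}{2} + O(L^{-\frac{1}{2}}) \qquad \text{for all real~$b$ with~$|b| \leq \tfrac{1}{2}$}\:.
\eeq
In view of~\eqref{Jprime}, for~$|b-b_0|<\delta$ the map~$\hat{\lambda} \mapsto J$ is injective on a disk of fixed radius around~$\hat{\lambda}(b_0)$, and its image covers a fixed disk around one. Let~$B_b$ be the preimage of the disk~$|LJ-L|<\frac{1}{4}$. It is a Jordan domain which depends continuously on~$b$. By Lemma~\ref{lemmaquant} there are no eigenvalues on its boundary.

Any eigenvalue in~$B_{b_0}$ has a large label~$\ell'$ by~\eqref{minmax}. The product~$LJ$ depends only on~$\lambda$, $m$ and~$c$, so that~\eqref{label}, applied to~$\ell'$, forces~$\ell'=\ell$. Hence the Wronskian has exactly one zero in~$B_{b_0}$, and this zero is simple. By the argument principle the same is true in~$B_b$. We conclude that~$\lambda$ is holomorphic, that~$|\lambda| \leq CL^2$, and that~$\int S^2\, dx \neq 0$. The bound for~$\partial_b \lambda$ follows from Cauchy's estimate after decreasing~$\delta$.

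To estimate~$\Pi$, let~$\tilde{S}$ be the eigenfunction~\eqref{Sform} with~$f(1)=1$, and let~$\mathcal{N} = \int \tilde{S}^2\, dx$. In the variable~$\sigma=1-x \in (0,1]$,
\[ \big( \sigma^{|m-2|+1} f_\sigma \big)_\sigma = \sigma^{|m-2|}\, \big( O(L\sigma)\, f_\sigma + O(L^2)\, f \big)\:. \]
Thus~$E = |f| + \sqrt{\sigma}\, |f_\sigma|/L$ satisfies~$E(\sigma) \leq 1 + CL \int_0^\sigma E(s)\, s^{-1/2}\, ds$, which gives~$E(1) \leq e^{CL}$. Along the segment~$[0,2i]$ and the circle~$|x|=2$, Gr\"onwall's inequality shows that $|f|+|f'|/L$ changes at most by a factor~$e^{CL}$. The maximum principle now has two consequences. First, $|f| \leq e^{CL}$ for~$|x| \leq 2$, and therefore~$|\mathcal{N}| \leq e^{CL}$. Second, $|f| \geq 1$ somewhere on the circle, and therefore~$|\tilde{S}(0)|+|\tilde{S}'(0)| \geq e^{-CL}$.

Rescaling~\eqref{angular} on an interval of length~$1/L$ gives the interior estimate
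\[ |\tilde{S}(x)| + |\tilde{S}'(x)|/L \leq C \sqrt{L}\: \|\tilde{S}\|_{L^2(-1,1)} \qquad \text{for~$x \in \{0,x_0\}$}\:. \]
For real~$b$ it follows that~$\mathcal{N} \geq e^{-CL}$ and~$|\Pi| \leq CL^3$. Since~$\mathcal{N}$ has no zeros, we can apply Harnack's inequality to~$CL - \log |\mathcal{N}|$. It shows that~$|\mathcal{N}| \geq e^{-CL}$ on a smaller disk. There~$\Pi = \tilde{S}^{(i)}(x)\, \tilde{S}^{(j)}(x')/\mathcal{N}$ is holomorphic and bounded by~$e^{CL}$. The two-constants theorem, applied in the upper and the lower half disk, gives the asserted bound after decreasing~$\delta$ once more.
\end{proof}

\section{Semiclassical Estimates for the Radial Teukolsky Equation} \label{secrad}
In this section~$\Omega$ is a complex parameter, and~$\lambda$ is the continuation given by Proposition~\ref{prpang}. We call a sequence of triples~$(\ell,m,\Omega)$ a {\em limit sequence} if
\[ \ell \to \infty\:, \qquad 0 \neq \Omega \to \Omega_* \in [0,1)\:, \qquad \frac{m}{L} \to m_*\:, \qquad \frac{\lambda}{L^2} \to \lambda_*\:, \]
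where~$|a|\, \Omega_*<\frac{1}{2}$. The last two limits can always be arranged by passing to a subsequence. We set~$\omega_* = m_* \Omega_*$. By~\eqref{minmax} and Proposition~\ref{prpang}, the number~$\lambda_*$ is real and
\beq \label{lstar}
\lambda_* \geq \tfrac{1}{5}\:, \qquad \lambda_* \geq m_*^2\, (1-a\Omega_*)^2\:, \qquad \lambda_*=1 \;\text{ if~$\omega_*=0$}\:.
\eeq
At fixed~$r$,
\[ \frac{V}{L^2 r^2} \to q := \frac{\PP}{\Delta^2} \qquad \text{with} \qquad \PP = \lambda_* \Delta - m_*^2\, \big( (r^2+a^2)\, \Omega_* - a \big)^2 . \]

Suppose that~$\PP(r_*)>0$ for some~$r_*>r_+$. We have~$\PP(r_+) \leq 0$, and~$\PP'(r_+)>0$ in the case of equality. So~$\PP$ has an odd number of zeros in~$[r_+,r_*)$, counted with multiplicity. If~$\omega_*=0$, then~$\PP$ is quadratic. If~$\omega_*>0$, then~$\PP$ also has an odd number of zeros in~$(r_*,\infty)$, and its four zeros add up to zero. In both cases we conclude that there is exactly one zero~$r_1 \in [r_+,r_*)$, and that it is simple. If~$\omega_*>0$, there is exactly one zero~$r_2>r_*$, and the other two zeros~$r_3$, $r_4$ have real parts smaller than~$r_1$.

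\subsection{The Solution which is Ingoing at the Horizon}
The exponent~$\rho$ may have a large negative real part. Therefore we do not start the Riccati flow at the horizon. We use instead that the logarithmic derivative of~$\uin$ is single-valued around~$r_+$.

\begin{Lemma} \label{lemmahor}
Let~$r_*>r_+$ and~$\PP(r_*)>0$. Then there is~$\delta>0$ such that, at any complex points~$r \to r_*$, the inequalities
\[ |\win| \leq \tfrac{1}{2} \qquad \text{and} \qquad \|\uin\| \geq e^{\delta L} \]
hold eventually along the limit sequence.
\end{Lemma}
\begin{proof} We have~$\rho/L \to i\kappa$ with a real number~$\kappa$, and
\beq \label{qhor}
(r-r_+)^2\, q = -\kappa^2 + O(r-r_+)\:.
\eeq
Here~$\kappa=0$ if and only if~$r_1=r_+$. We first construct a path in the closed upper half plane from~$r_*$ to a point~$r_\flat \in (r_-,r_+)$ with~$q(r_\flat)<0$, on which~$\re (\sqrt{q}\, dr)<0$. The root is taken to be positive at~$r_*$. Let~$\eta>0$ be small.

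If~$\kappa=0$, we follow the real axis to~$r_++\eta$. Then we let~$s=\sqrt{r-r_+}$ run along the segment from~$\sqrt{\eta}$ to~$i \sqrt{\eta}$. Since~$\sqrt{q}\, dr = (A+O(\eta))\, ds$ with~$A>0$, this path has the required property.

If~$\kappa \neq 0$, we set~$\mathfrak{b}(\sigma) = (r_*-\sigma)\, e^{-k\sigma}$. Since~$q<0$ on~$[r_++\eta, r_1)$ and~$q'(r_1)>0$, we can choose~$k$ so large that~$(\mathfrak{b}^2 q)'>0$ on~$[r_++\eta, r_1]$. On the curve~$r(\sigma) = \sigma + i \epsilon\, \mathfrak{b}(\sigma)$, where~$r_++\eta \leq \sigma \leq r_*$,
\[ \dot{r}^2\, q(r) = q(\sigma) + i \epsilon\, \big( 2 \mathfrak{b}' q + \mathfrak{b} q' \big)(\sigma) + O(\epsilon^2)\:. \]
For small~$\epsilon>0$ this expression avoids~$(-\infty,0]$. So~$\re (\sqrt{q}\, dr)<0$ if~$\sigma$ decreases. At the inner end the imaginary part of the expression is positive, so that~$(r-r_+) \sqrt{q}$ is close to~$i |\kappa|$. From there we follow the circle around~$r_+$ counter-clockwise to the real axis. On this arc, $\sqrt{q}\, dr$ is close to~$-|\kappa|\, d\theta$, where~$\theta = \arg (r-r_+)$. This completes the path.

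The complex conjugate path is progressive as well. As~$q(r_\flat)<0$, it leads to the opposite root at~$r_\flat$. Now suppose that~$|\win|>\frac{1}{2}$ at the points~$r \to r_*$ along a subsequence. By Lemma~\ref{lemmadisk}, we eventually have~$|\win| \geq 2$ at the end of both paths. But~$\partial_\xi \uin/\uin$ takes the same value at both ends, whereas~$p$ has opposite signs. So the two values of~$\win$ are reciprocal, a contradiction.

For the second inequality we go once around the circle~$r = r_++\eta\, e^{i\theta}$, starting at~$\theta=0$, in a direction for which~$\kappa \theta \leq 0$. By~\eqref{qhor} and Lemma~\ref{lemmagronwall}, the norm~$\|\uin\|$ grows at most by the factor~$\exp (L\, |\kappa \theta| + CL \sqrt{\eta} + o(L))$. On the other hand, $|(r-r_+)^{-\rho}| = \exp (-L\, |\kappa \theta| + o(L))$. The maximum principle for~$f_{\mathrm{in}}$ thus gives
\[ 1 = |f_{\mathrm{in}}(r_+)| \leq \|\uin(r_++\eta)\|\; e^{CL \sqrt{\eta} + o(L)} . \]
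Since~$q \leq 0$ on~$(r_+,r_1]$, a second application of Lemma~\ref{lemmagronwall} yields~$\|\uin(r_1+\eta)\| \geq e^{-CL \sqrt{\eta} - o(L)}$. The first part of the proof applies at~$r_1+\eta$. From there we use Lemma~\ref{lemmadisk} and obtain
\[ \liminf \frac{1}{L}\, \log \|\uin(r)\| \geq \frac{1}{2} \int_{r_1+\eta}^{r_*} \sqrt{q}\; dr - C \sqrt{\eta}\:. \]
The right side is positive for small~$\eta$.
\end{proof}

\subsection{The Solution which is Outgoing at Infinity}
At fixed~$z$,
\[ \frac{V}{L^2 z^2} \to \tilde{q} := -\frac{(z-z_1)(z-z_2)(z-z_3)(z-z_4)}{(z-z_+)^2\, (z-z_-)^2}\:, \qquad z_\pm = \omega_* r_\pm\:. \]
If~$\omega_*>0$, then~$z_j = \omega_* r_j$, and we set~$z_*=\omega_* r_*$ with~$r_*$ as above. If~$\omega_*=0$, then $\tilde{q} = (1-z^2)/z^2$. In this case we take~$(z_1,\ldots,z_4) = (0,1,0,-1)$ and let~$z_*$ be any point of~$(0,1)$.

\begin{Lemma} \label{lemmainf}
There is~$\delta>0$ such that, at any complex points~$z \to z_*$, the inequalities
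\[ |\wup| \geq 2 \qquad \text{and} \qquad \|\uup\| \geq e^{\delta L} \]
hold eventually along the limit sequence.
\end{Lemma}
\begin{proof} We begin with an invariant disk near infinity. Let~$Z=Lz$ and~$\mu=2+2i\omega$. For $|z| \geq C$, formula~\eqref{Vdef} gives~$V = -Z^2 + 2i\mu Z + O(L^2)$. Hence~$\phi = \partial_Z \log f_{\mathrm{up}}$ satisfies
\[ \partial_Z \phi = -2 \Big( i+\frac{\mu}{Z} \Big) \phi - \phi^2 + E \qquad \text{with} \qquad |E| \leq \frac{C_1}{|z|^2}\:. \]
Fix a large~$z$ in the closed first quadrant and let~$\varrho = C_1/|z|^2$. On the half line~$Z+i\sigma$, $\sigma \geq 0$, we have~$|E| \leq \varrho \leq \frac{1}{4}$ and~$|\mu/Z| \leq \frac{1}{4}$. Wherever~$|\phi|=\varrho$, it follows that
\[ \frac{d |\phi|}{d\sigma} \geq \Big( 2-\frac{1}{2}-\frac{1}{4} \Big) \varrho - \varrho > 0\:. \]
So the disk~$|\phi| \leq \varrho$ is invariant for decreasing~$\sigma$. As~$\phi \to 0$ at infinity, we obtain
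\beq \label{far}
|\phi| \leq \frac{C_1}{|z|^2}\:, \qquad |\log f_{\mathrm{up}}| \leq \frac{CL}{|z|}\:, \qquad \frac{\partial_\xi \uup}{\uup} = iLz + O(L)\:.
\eeq

We next show that the ray~$z = z_*+\sigma e^{i\pi/6}$ is progressive. On it, the angles~$\theta_j = \arg (z-z_j)$ satisfy
\[ 0 \leq \theta_- \leq \theta_+ \leq \theta_1 < \frac{\pi}{6} < \theta_2 \leq \pi\:, \qquad 0 \leq \theta_3+\theta_4 < \frac{\pi}{3}\:. \]
Therefore
\[ \arg \big( e^{i\pi/3}\, \tilde{q} \big) = \frac{\pi}{3} + \theta_1 + (\theta_2-\pi) + \theta_3 + \theta_4 - 2\theta_+ - 2\theta_- \]
lies in~$(-\pi,\pi)$ and tends to~$-2\pi/3$ as~$\sigma \to \infty$. This means that~$\re (\sqrt{\tilde{q}}\, dz)>0$ and $\sqrt{\tilde{q}} \to -i$. By~\eqref{far}, we eventually have~$|\wup| \geq 2$ at a fixed distant point of the ray. Applying Lemma~\ref{lemmadisk} backwards along the ray proves the first inequality.

Since~$\im \omega = o(L)$, formulas~\eqref{uup} and~\eqref{far} give~$\|\uup\| \geq e^{-CL\eta - o(L)}$ at the real point~$z=1/\eta$. As~$\tilde{q} \leq 0$ on~$[z_2,\infty)$, Lemma~\ref{lemmagronwall} gives a bound of the same form at~$z_2-\eta$. The first inequality applies at this point, and Lemma~\ref{lemmadisk} yields
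\[ \liminf \frac{1}{L}\, \log \|\uup(z)\| \geq \frac{1}{2} \int_{z_*}^{z_2-\eta} \sqrt{\tilde{q}}\; dz - C\eta\:. \]
We again choose~$\eta$ small.
\end{proof}

\section{Estimates on the Complexified Orbit} \label{secorbit}
We now take~$r_0$ and~$\Omega$ to be the functions of the complex variable~$v=e^{-t}$ given in the introduction. The orbit is then located at
\beq \label{orbit}
\xi_0 = 2t\:, \qquad \text{that is,} \qquad \log z_0 = \log \frac{m}{L} - t - \log (1+av^3)\:.
\eeq

\subsection{The Case of an Almost Real Velocity}

\begin{Prp} \label{prpstrong}
For every~$v_* \in (0,\vph)$ there are~$\delta>0$ and~$\ell_0$ such that for~$|v-v_*|<\delta$, $\ell \geq \ell_0$ and all~$m$, the following inequalities hold at the orbit:
\[ |W| \geq \delta\, \|\uin\|\, \|\uup\|\:, \qquad \|\uin\| \geq e^{\delta L}\:, \qquad \|\uup\| \geq e^{\delta L}\:. \]
\end{Prp}
\begin{proof} Otherwise there is a limit sequence with~$v \to v_*$ whose $j$th member violates one of the inequalities for~$\delta=1/j$. Let~$r_* = v_*^{-2}$. By~\eqref{timelike} and~\eqref{lstar}, we have~$\PP(r_*)>0$. Thus Lemma~\ref{lemmahor} applies at~$r_0$. If~$\omega_*>0$, Lemma~\ref{lemmainf} applies there too.

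If~$\omega_*=0$, then~$m_*=0$. In this case we apply Lemma~\ref{lemmainf} at a small fixed point~$z=\eta$, and join this point to~$\xi_0$ by a straight segment in the $\xi$-plane. The direction of the segment tends to~$-1$. On it, $|r| \geq |r_0|$, $\arg r = o(1)$ and
\[ \frac{V}{L^2} = \frac{r^2}{\Delta} + O(\eta^2) + o(1)\:, \qquad g = O(1)\:. \]
So Lemma~\ref{lemmadisk} carries the conclusions of Lemma~\ref{lemmainf} to~$r_0$.

In view of~\eqref{trans}, in both cases all three inequalities eventually hold with a fixed~$\delta>0$. This is a contradiction.
\end{proof}

\subsection{The Case of a Small Velocity with a Large Argument}
Now the orbit lies on a remote sheet over the $r$-plane. We will reach it along logarithmic spirals.

\begin{Prp} \label{prpweak}
There are~$t_0, \delta_0, \delta>0$ such that for all~$t \in \D$ and all~$\ell$ and~$m$, the following inequalities hold at the orbit:
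\[ |W| \geq \delta\, \|\uin\|\, \|\uup\|\:, \qquad \|\uin\| \geq \delta\, |v|^{-L/5}\:, \qquad \|\uup\| \geq \delta\, |v|^{-L/5}\:. \]
\end{Prp}
\begin{proof} Since~$K/r = Lz\, (1+a^2/r^2) - am/r$, we may regard~$V/L^2$ as a holomorphic function of the two variables~$1/r$ and~$z$. For small~$|\Omega|$ it is uniformly bounded on a fixed bidisk around the origin. By Proposition~\ref{prpang}, its value at the origin is~$(\lambda+\frac{9}{4})/L^2 = 1+O(|\Omega|)$. Hence
\[ p = L\, \big( 1+O(\epsilon) \big)\:, \qquad g = O(\epsilon)\:, \qquad \text{where} \quad \epsilon = |r|^{-1} + |z| + |\Omega| \]
is assumed to be small. Consequently there is a constant~$C_2$ with the following property. On every path with
\beq \label{slope}
|\dot{\xi}|=1 \qquad \text{and} \qquad \re \dot{\xi} \geq C_2\, \epsilon\:,
\eeq
Lemma~\ref{lemmadisk} applies with~$\gamma \geq \frac{L}{2} \re \dot{\xi}$. So the inequality~$|w| \leq \frac{1}{2}$ is preserved, and if it holds, $|r|^{-L/4}\, |u_+|$ is non-decreasing. If the path is traversed backwards, the same is true for~$|w| \geq 2$ and~$|r|^{L/4}\, |u_-|$. We fix~$\eta_0 < \frac{1}{4}$ with~$3 C_2 \eta_0 \leq 1$.

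We claim that for all sufficiently small~$|\Omega|$, uniformly in~$\ell$ and~$m$,
\beq \label{start}
\begin{aligned}
|\win| &\leq \tfrac{1}{2}\:, & \|\uin\| &\geq \delta && \text{at~$r=1/\eta$}\:, \\
|\wup| &\geq 2\:, & \|\uup\| &\geq \delta && \text{at~$z=\eta$}\:,
\end{aligned}
\eeq
where~$\eta \in (0,\eta_0]$ depends on~$\ell$ but takes at most two values. For~$\ell \geq \ell_0$ and~$\eta=\eta_0$, this follows by contradiction from Lemmas~\ref{lemmahor} and~\ref{lemmainf}, applied to limit sequences with~$\Omega_*=0$. Note that~$\PP = \Delta - a^2 m_*^2$ is then positive at~$1/\eta_0$. For the finitely many remaining modes we use the explicit solutions at~$\omega=0$. At fixed~$r$,
\beq \label{static}
\uin = \mathrm{const}\; r^{-\frac{1}{2}}\, (r-r_+)^\rho\, (r-r_-)^{3-\rho}\; {}_2F_1 \Big( 2-\ell,\, \ell+3;\, 2\rho;\, \frac{r_+-r}{r_+-r_-} \Big) .
\eeq
The last factor is a polynomial of exact degree~$\ell-2$, so that~$\uin$ behaves like~$r^L$ as~$r \to \infty$. At fixed~$z$, we have~$f_{\mathrm{up}} = \sum_{n \geq 0} f_n\, (Lz)^{-n}$ with~$f_0=1$ and
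\[ 2i\, (n+1)\, f_{n+1} = \big( (n-1)(n-2) - \ell(\ell+1) \big)\, f_n\:. \]
The last non-zero coefficient is~$f_{\ell+2}$, so that~$\uup$ behaves like~$z^{-L}$ as~$z \to 0$. Thus~$\win \to 0$ and~$\wup \to \infty$ in these limits. Choosing~$\eta$ small and using continuity in~$\omega$, we obtain~\eqref{start}.

We continue~$\uin$ along the real $\xi$-axis from~$\log (1/\eta)$ to~$\re \xi_0 - 1$, and from there along a straight segment to~$\xi_0$. We continue~$\uup$ along the real axis of the variable~$\log z$ from~$\log \eta$ to~$\re \log z_0+1$, and from there along a straight segment to~$\log z_0$. On the horizontal segments, $\epsilon \leq 3\eta_0$ if~$t_0$ is large. On the oblique segments, $\epsilon \leq C|v|$. There, by~\eqref{orbit} and the definition of~$\D$,
\[ |\re \dot{\xi}| \geq \frac{1}{2+2\,|\im t|} \geq \frac{|v|}{4 \delta_0} \qquad \text{if~$|v| \leq \delta_0$}\:. \]
Choosing first~$\delta_0$ small and then~$t_0$ large, we see that the first path and the reverse of the second path satisfy~\eqref{slope}. Hence~$|\win| \leq \frac{1}{2}$ and~$|\wup| \geq 2$ at the orbit, and
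\[ \|\uin\| \geq \delta\, \Big( \frac{\eta}{|v|^2} \Big)^{L/4} , \qquad \|\uup\| \geq \delta\, \Big( \frac{\eta}{2|v|} \Big)^{L/4} . \]
The result follows from~\eqref{trans} after increasing~$t_0$.
\end{proof}

\section{Applications to the Post-Newtonian Series} \label{secproof}
We denote the terms of any of the sums~\eqref{sums} by~$F_{\ell m}$.

\subsection{The Expansion of a Single Mode}
The form of the expansion of one mode is familiar from~\cite{MST}, and its relation to the monodromy at infinity from~\cite{CLMR}. We include a proof. No uniformity in~$\ell$ and~$m$ is needed here. Let~$\mathcal{O}$ be the ring of convergent power series in the two variables~$v$ and~$v^3 \log v$.

\begin{Lemma} \label{lemmamode}
For every~$\ell$ and~$m$ there is an integer~$k$ with~$v^k F_{\ell m} \in \mathcal{O}$.
\end{Lemma}
\begin{proof} We write~$Y=(u,u_\xi)$. With~$\eta$ as in~\eqref{start}, let~$\xi_1 = \log (1/\eta)$ and~$\xi_2 = \log (L\eta/\omega)$. The vectors~$Y_{\mathrm{in}}(\xi_1)$ and~$Y_{\mathrm{up}}(\xi_2)$ are holomorphic in~$\omega$ near zero. Let~$\Phi(\xi,\omega)$ be the fundamental matrix with~$\Phi(\xi_1,\omega)=1$, and define the monodromy by~$\Phi(\xi+2\pi i,\omega) = \Phi(\xi,\omega)\, \mathcal{M}(\omega)$.

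At~$\omega=0$, the solution~\eqref{static} is~$r^L$ times a power series in~$1/r$. The independent solution~$\uin \int_\xi^\infty \uin^{-2}\, d\xi$ is~$r^{-L}$ times such a series. As~$L \in \Z+\frac{1}{2}$, we get~$\mathcal{M}(0)=-1$. Thus~$\mathcal{M} = -e^{2\pi i \Lambda}$ with a holomorphic matrix~$\Lambda(\omega)$ which vanishes at zero, and
\[ \Phi(\xi,\omega) = \Psi(\xi,\omega)\; e^{\xi/2}\, e^{\xi \Lambda(\omega)} \]
with~$\Psi$ of period~$2\pi i$ in~$\xi$.

Both~$\xi_0$ and~$\xi_2$ are integer multiples of~$\log v$ plus holomorphic functions of~$v$. Hence, for~$j=0$ and~$j=2$, the matrices~$e^{\pm \xi_j \Lambda}$ have entries in~$\mathcal{O}$ and equal the identity at the origin. The matrices~$\Psi(\xi_j,\omega)^{\pm 1}$ are single-valued functions of small~$v \neq 0$. For~$|\arg v| \leq \pi$, the potential is bounded on the segment from~$\xi_1$ to~$\xi_j$, whose length is~$O(\log (1/|v|))$. By Gr\"onwall's inequality these matrices grow at most like a power of~$1/|v|$. So they are meromorphic at~$v=0$.

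It follows that
\[ Y_{\mathrm{up}}(\xi_1) = e^{-\xi_2/2}\, e^{-\xi_2 \Lambda}\, \Psi(\xi_2,\omega)^{-1}\, Y_{\mathrm{up}}(\xi_2) = \omega^{\frac{1}{2}}\, v^{j}\, B \]
with an integer~$j$ and a vector~$B \in \mathcal{O}^2$ which does not vanish at the origin. For small real~$v$, the segment from~$\xi_1$ to~$\xi_2$ satisfies~\eqref{slope}. Hence~$|\wup| \geq 2$ at~$\xi_1$, and~\eqref{trans} shows that~$\det (Y_{\mathrm{in}}(\xi_1), B)$ does not vanish at the origin. Thus~$W$ is~$\omega^{1/2}\, v^j$ times a unit of~$\mathcal{O}$. We finally insert~$Y(\xi_0) = \Phi(\xi_0,\omega)\, Y(\xi_1)$ into~{\bf (B)}. The half-integer powers of~$\omega$ combine to integer powers, and~$(2\omega/L)^{2i\omega} \in \mathcal{O}$. Moreover, $\lambda$, $\Pi$ and~$1/\mathcal{C}$ are holomorphic at~$v=0$. This gives the result.
\end{proof}

\subsection{The Sum over All Modes}
\begin{proof}[Proof of Theorem~\ref{thmmain}]
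We continue~$F_{\ell m}$ to complex~$t$ by expressing the angular factors through the products~$\Pi$ and replacing each complex conjugate~$\overline{f(t)}$ by~$\overline{f(\bar{t})}$. Wherever $|W| \geq \delta\, \|\uin\|\, \|\uup\|$ at the orbit, we have
\beq \label{quot}
\frac{\|\uin\|}{|W|} \leq \frac{C}{\|\uup\|} \qquad \text{and} \qquad \frac{\|\uup\|}{|W|} \leq \frac{C}{\|\uin\|}\:.
\eeq
Each~$F_{\ell m}$ contains one or two such quotients. We now bound the other factors, both near a point~$v_* \in (0,\vph)$ and in~$\D$.

The coefficients~$A_{ij}$, the real powers of~$\omega$ and~$L$, and the numerator of~$\alpha_{\ell m}$ are bounded by~$C\, (L/|v|)^C$. For large~$\ell$ we have~$|\lambda| \geq L^2/10$ by~\eqref{minmax} and Proposition~\ref{prpang}, and~$\mathcal{C} = \lambda^4+O(L^6)$. For the other modes, $\mathcal{C}$ is non-zero at~$v_*$ by~{\bf (C)}, and at~$v=0$ by inspection. So~$1/\mathcal{C}$ is uniformly bounded if the neighborhood of~$v_*$ is small and~$t_0$ is large. Next,
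\[ (2\omega/L)^{2i\omega} = \exp \big( 2iL\, s \log (2s) \big) \qquad \text{with} \qquad s = \frac{m}{L}\: \Omega\:. \]
The function~$s \log (2s)$ is uniformly bounded in~$\D$, and its imaginary part is~$O(|\im v|)$ near~$v_*$. Finally, $\Pi$ is estimated in Proposition~\ref{prpang}.

Combining these bounds with~\eqref{quot} and Propositions~\ref{prpstrong} and~\ref{prpweak}, we obtain
\begin{align}
|F_{\ell m}| &\leq C L^C\, e^{CL\, |\im v| - \delta L} && \text{near~$v_*$, for~$\ell \geq \ell_0$}\:, \label{b1} \\
|F_{\ell m}| &\leq e^{CL}\, |v|^{L/5-C} \leq |v|^{L/6-C} && \text{in~$\D$, for all~$\ell$}\:, \label{b2}
\end{align}
where in the last step we increased~$t_0$. So far we have assumed~\eqref{nonres}. For each mode this excludes only a discrete set of values of~$t$, and the bounds show that the singularities at these points are removable.

The finitely many terms with~$\ell<\ell_0$ are holomorphic near~$v_*$ by~{\bf (A)}, since~$\re \rho = \frac{3}{2}$ for real~$v$. By~\eqref{b1}, the mode sum converges uniformly in a complex neighborhood of~$v_*$. This proves~(i).

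By~\eqref{b2}, the mode sum also converges in~$\D$, to a holomorphic function bounded by~$C\, |v|^{-k}$. Moreover, the terms with~$\ell \geq \ell_1$ add up to~$O(|v|^{\ell_1/6-C})$. Together with Lemma~\ref{lemmamode}, this shows that~$F$ has an asymptotic expansion~\eqref{PN}. Each of its coefficients is obtained by expanding finitely many modes, so that it is indeed the usual post-Newtonian series. All hypotheses of Theorem~\ref{thmsum} are now verified, and~(ii) and~(iii) follow.
\end{proof}

The post-Newtonian series is often written in the variable~$\tilde{v}=\Omega^{1/3}$. Since~$v = \tilde{v}\, (1-a\tilde{v}^3)^{-1/3}$, this substitution preserves the hypotheses of Theorem~\ref{thmsum}, with a smaller~$\delta_0$ and a larger~$t_0$. Theorem~\ref{thmmain} therefore holds in that variable as well.

\end{document}
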